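\documentclass[11pt]{article}
\usepackage[small]{titlesec}
\usepackage{theorem,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\theoremstyle{change}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\diag}{\operatorname{diag}}
\newenvironment{proof}{\vspace{1ex}\noindent{\it Proof.}\ }{\hfill\rule{1ex}{1ex}\vspace{2ex}}
\newtheorem{lemma}{Lemma.}[section]
\newtheorem{theorem}[lemma]{Theorem.}
\newtheorem{corollary}[lemma]{Corollary.}
\newtheorem{proposition}[lemma]{Proposition.}
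\newtheorem{remark}[lemma]{Remark.}

\begin{document}

\begin{center}
{\bf\Large Hecke traces and low-lying zeros for holomorphic forms on $\Sp_{2n}$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We average the Dirichlet coefficients of the standard $L$-function over the Siegel cusp forms of degree $n$, fixed weight and principal level $N$. The error term saves a power of $N$ for sums of any length up to $N^{2n-\varepsilon}$, where $N^{2n}$ is the typical conductor at prime level. The proof counts rational symplectic matrices $\gamma\equiv1\bmod N$ according to the image of $\gamma-1$ and a bilinear form on this image.

As an application, for regular weights and prime levels we prove the Katz--Sarnak density conjecture for these $L$-functions for test functions whose Fourier transform is supported in $(-1,1)$. The family is counted without harmonic weights, no Riemann hypothesis is assumed, and the interval is the same in every degree. Earlier results required a small support depending on $n$.
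\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Low-lying zeros}

The density conjecture of Katz and Sarnak \cite{KS} predicts that, in a family of $L$-functions, the zeros close to the central point are distributed like the eigenvalues close to $1$ of a large random matrix from a classical compact group. Progress is measured by the support allowed for the Fourier transform of the test function. For elliptic modular forms and their symmetric squares, the basic results are due to Iwaniec, Luo and Sarnak \cite{ILS}.

Less is known in higher rank. Kowalski, Saha and Tsimerman \cite{KST} treated a weighted family of spinor $L$-functions in degree two. Shin and Templier \cite{ST} determined the symmetry type of very general families, for a sufficiently small support. Kim, Wakatsuki and Yamauchi \cite{KWY} showed that the standard $L$-functions of holomorphic Siegel cusp forms of degree $n$ and growing principal level have symplectic symmetry, again for a small support depending on $n$. For certain weighted families on $\GL_n$, a support independent of the rank was obtained by Blomer \cite{Bl} and Jana \cite{Ja}. Their tool is the Kuznetsov formula, which does not detect holomorphic Siegel forms of degree $n\ge2$, since these have no Whittaker model.

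In this paper we obtain a support independent of the degree for Siegel modular forms. Fix $n\ge1$ and a weight $\kk=(k_1,\ldots,k_n)$ with
\begin{equation}\label{weight}
 k_1\ge\ldots\ge k_n\ge2n+2 .
\end{equation}
Let $S_\kk(\Gamma(N))$ be the space of vector-valued cusp forms of this weight for the principal congruence subgroup $\Gamma(N)\subset\Sp_{2n}(\Z)$, and let $d_N$ be its dimension. Choose an orthonormal basis $\B_N$ in which each $F$ generates an irreducible cuspidal representation $\pi_F$ of $\Sp_{2n}(\A)$. Let $L(s,F)$ be the standard $L$-function of $\pi_F$, of degree $2n+1$, and $\Lambda(s,F)$ its completion.

When $N$ is prime, the conductor of $L(s,F)$ equals $N^{2n}$ for almost all $F$; see Lemma \ref{conductor}. We therefore scale the zeros by $\mathcal L=\log(N^{2n})$. For an even function $\phi$ with $\hat\phi(u)=\int\phi(x)e^{-2\pi ixu}dx$ in $C_c^\infty(\R)$, put
$$
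 D(F,\phi)=\sum_{\varrho\in\C}\ \operatorname{ord}_{s=\varrho}\Lambda(s,F)\cdot\phi\Big(\frac{(\varrho-\frac12)\mathcal L}{2\pi i}\Big).
$$
Possible poles at $s=0,1$ are thus counted with multiplicity $-1$.

\begin{theorem}\label{main}
Let $k_1>\ldots>k_n\ge2n+2$, and assume that $\hat\phi$ is supported in $(-1,1)$. Then, as $N\to\infty$ through the primes,
$$
 \frac1{d_N}\sum_{F\in\B_N}D(F,\phi)\longrightarrow\int_\R\phi(x)\Big(1-\frac{\sin2\pi x}{2\pi x}\Big)dx=\hat\phi(0)-\frac12\phi(0).
$$
\end{theorem}

\begin{corollary}\label{nonvanishing}
In the setting of Theorem \ref{main}, assume the Riemann hypothesis for the functions $\Lambda(s,F)$. Then the theorem remains true if the poles are omitted from $D(F,\phi)$, and $L(\frac12,F)\ne0$ for at least $(\frac34-o(1))d_N$ of the forms $F\in\B_N$.
\end{corollary}

\begin{remark}
The conjecture predicts the same limit for arbitrary support, and we do not prove this. The strict inequalities between the $k_i$ serve to make every $\pi_F$ tempered. In particular, Theorem \ref{main} does not cover scalar weights when $n\ge2$.
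\end{remark}

\begin{remark}
The definition and the basic properties of $\Lambda(s,F)$ are taken from Arthur's classification \cite{Ar}. Theorem \ref{main} therefore shares the dependence of that work on the twisted weighted fundamental lemma. Theorem \ref{trace} below does not use the classification.
\end{remark}

\subsection{Traces of Hecke operators}

The main ingredient is an estimate for the Dirichlet coefficients $\lambda_F(m)$ of $L(s,F)$. It holds for all weights \eqref{weight} and does not require $N$ to be prime. Define $\beta(m)\ge0$ by
\begin{equation}\label{beta}
 \sum_{m\ge1}\beta(m)m^{-s}=\zeta(s+n)\prod_{i=0}^{n-1}\zeta(2s+2i).
\end{equation}

\begin{theorem}\label{trace}
Assume \eqref{weight}. For all sufficiently large $N$ and all $1\le H\le N^{2n}$,
$$
 \sum_{\substack{m\le H\\(m,N)=1}}\frac1{\sqrt m}\,\bigg|\frac1{d_N}\sum_{F\in\B_N}\lambda_F(m)-\beta(m)\bigg|\ \ll_{\kk,\varepsilon}\ N^{\varepsilon}\Big(\frac H{N^{2n}}\Big)^{1/2}.
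$$
\end{theorem}

For comparison, the trace estimate of \cite{KWY} has an error term of the shape $m^AN^{-n}$ for each $m$, with $A$ depending on $n$. Theorem \ref{trace} gives $m^{-1/2}N^{-n+\varepsilon}$ on average over $m$.

\subsection{Counting rational symplectic matrices}

The trace of a Hecke operator is an integral of a sum over matrices $\gamma\in\Sp_{2n}(\Q)$ with $\gamma\equiv1\bmod N$. We estimate all the operators at once, using the series
$$
 \sum_\gamma\big(h(\gamma)\,\Delta(g^{-1}\gamma g)\big)^{-s},
$$
where $h$ measures the denominator of a matrix and $\Delta$ its archimedean size. This is the kernel familiar from the doubling method of Garrett \cite{Ga} and Piatetski-Shapiro and Rallis \cite{PSR}. The whole series converges only for $s>2n+1$. However, the part on which $\gamma-1$ has rank $\nu<2n$ converges already for $s>n+\frac{\nu+1}2$, and near that point it has size about $N^{-n\nu}$. Choosing $s$ separately for each $\nu$, we find that every rank $\nu\geq 1$ is negligible up to the same length $N^{2n}$.

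To prove this we use Wall's description \cite{Wa} of $\gamma$ by the subspace $(\gamma-1)\Q^{2n}$ and a bilinear form on it. The forms are counted in Sect.~\ref{wallsec}. The subspaces are counted in Sect.~\ref{subspacesec}, on average over a region reaching far into the cusps.

The explicit formula also involves the squares of primes, and here Theorem \ref{trace} is not enough. The double coset of $\diag(p,p,1,\ldots,1,p^{-1},p^{-1},1,\ldots,1)$ enters with a coefficient that is too large by a factor $p$. We recover this factor by showing that non-cyclic denominators are correspondingly rare. This is part ii) of Proposition \ref{formsum}.

\section{Preliminaries}

\subsection{Notation and lattices}\label{notation}

Let $G=\Sp_{2n}$, defined by $J=\left[\begin{smallmatrix}0&1_n\\-1_n&0\end{smallmatrix}\right]$. Put $L=\Z^{2n}$ and $\Gamma=G(\Z)$, and give $X=\Gamma\backslash G(\R)$ its invariant probability measure. We always assume $N\ge3$, and write
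$$
 G_N=\{\gamma\in G(\Q):\ \gamma\in1+NM_{2n}(\Z_p)\text{ for all }p\mid N\},\qquad I_N=|G(\Z/N\Z)|.
$$
Implied constants may depend on $n$, $\kk$, $\phi$ and a small number $\varepsilon>0$.

For a finite abelian group $M$, let $r_p=\dim_{\F_p}M/pM$ and
$$
 w(M)=\prod_pp^{r_p(r_p-1)/2}.
$$
For $\gamma\in G(\Q)$ put
$$
 M(\gamma)=(L+\gamma L)/L,\qquad h(\gamma)=|M(\gamma)|,\qquad w(\gamma)=w(M(\gamma)).
$$
We say that $\gamma$ has type $\mu=(\mu_1\ge\ldots\ge\mu_n\ge0)$ at $p$ if it lies in $G(\Z_p)\diag(p^\mu,p^{-\mu})G(\Z_p)$. The $p$-part of $M(\gamma)$ is then $\bigoplus\Z/p^{\mu_i}\Z$. If $x\in G(\R)$ has singular values $e^{\pm t_1},\ldots,e^{\pm t_n}$, put
$$
 \Delta(x)=\prod_{i=1}^n\cosh t_i=2^{-n}\det(1+{}^txx)^{1/2}\ \ge1 .
$$

Each $g\in G(\R)$ defines a norm $|x|_g=|g^{-1}x|$ on $\R^{2n}$. Let $m_1(g)\le\ldots\le m_{2n}(g)$ be the successive minima of $L$ for this norm. They depend only on $\Gamma g$. If $g$ lies in a Siegel set and has Iwasawa component $\diag(a,a^{-1})$, then $m_j\asymp a_j^{-1}$ and $m_{2n+1-j}\asymp a_j$ for $j\le n$. By the formula for the Haar measure in Iwasawa coordinates, a subset of $X$ on which each $m_j$ is confined to a dyadic interval has measure
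\begin{equation}\label{measure}
 \ll\prod_{j=1}^nm_j^{2(n+1-j)}.
\end{equation}
We will truncate $X$ to
$$
 X_N=\{g\in X:\ m_1(g)\ge N^{-1/2-\varepsilon}\}.
$$

Let $U\subset\Q^{2n}$ be a subspace of dimension $\nu$. Let $v_g(U)$ be the covolume of $U\cap L$ for $|\cdot|_g$, let $r_1\le\ldots\le r_\nu$ be its successive minima, and put
$$
 \kappa_g(U)=\prod_{i<j}r_j/r_i .
$$
By Minkowski's theory \cite{Cas}, we have $v_g(U)\asymp r_1\cdots r_\nu$, and $U\cap L$ has a basis whose lengths are $\asymp r_1,\ldots,r_\nu$. We call any such basis, in any order, \emph{reduced}. The Gram matrix of a reduced basis is comparable, as a quadratic form, to its diagonal part.

\subsection{Hecke operators}

Let $\tau$ be an element of the spherical Hecke algebra of $G$ away from $N$, where each $G(\Z_p)$ has volume $1$. We write $\hat\tau(F)$ for its eigenvalue on $F\in\B_N$, and $A_p(F)\in\SO_{2n+1}(\C)$ for the Satake parameter of $F$ at $p\nmid N$.

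B\"ocherer's rationality theorem \cite{Bo}, in the form given in \cite[Prop.~4.1]{PSS}, says that for large ${\rm Re}(s)$ the function $h^{-s-n}$ on $G(\Q_p)$ acts on $F$ by the scalar
$$
 (1-p^{-s-n})\prod_{i=0}^{n-1}(1-p^{-2s-2i})\cdot\det(1-A_p(F)p^{-s})^{-1}.
$$
Comparing with \eqref{beta}, we get $\lambda_F(m)=\hat\tau_m(F)$ for $(m,N)=1$, where
\begin{equation}\label{taum}
 \tau_m(\gamma)=\begin{cases}\beta(m/h(\gamma))\,h(\gamma)^{-n}&\text{if }h(\gamma)\mid m,\\0&\text{otherwise.}\end{cases}
\end{equation}
It also follows from \eqref{beta} that
\begin{equation}\label{betasum}
 \beta(p)=p^{-n},\qquad\sum_{m\le H}\beta(m)m^{-1/2}\ll\log2H .
\end{equation}

\begin{lemma}\label{square}
Let $\tau_p'$ be the Hecke function at $p$ with $\hat\tau'_p(F)=\tr(A_p(F)^2)-1$. It is supported on the elements with $h\mid p^2$, and
$$
 \tau'_p(\gamma)\ll w(\gamma)h(\gamma)^{-n},\qquad\tau_p'(1)\ll p^{-1}.
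$$
\end{lemma}
\begin{proof}
By the Kato--Lusztig formula \cite{Ka}, the irreducible character $\chi_\lambda$ of $\SO_{2n+1}(\C)$ is the Satake transform of a function supported on the types $\mu\le\lambda$. Its value on type $\mu$ is $p^{-\sum(n+1-i)\mu_i}K_{\lambda\mu}(p^{-1})$. Here $K_{\lambda\mu}$ is a polynomial independent of $p$, without constant term if $\mu\ne\lambda$. Now $\tr(A^2)-1$ equals $\chi_{(2)}-\chi_{(1,1)}$ if $n\ge2$, and $\chi_{(2)}-\chi_{(1)}$ if $n=1$. So only the types $0$, $(1)$, $(2)$, $(1,1)$ occur, and for each of them $p^{-\sum(n+1-i)\mu_i}=wh^{-n}$.
\end{proof}

\subsection{The kernel function}

Let $\rho$ be the representation of $\GL_n(\C)$ with highest weight $\kk$. Let $\varphi$ be the complex conjugate of the trace of the corresponding holomorphic discrete series on its lowest $K$-type, normalized by $\varphi(1)=1$. On this $K$-type, the element $\diag(e^t,e^{-t})$ compresses to $\rho(\diag(\cosh t_i))^{-1}$. Every weight of $\rho$ has all its entries $\ge k_n$, so
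\begin{equation}\label{decay}
 |\varphi(x)|\le\Delta(x)^{-k_n}.
\end{equation}
Since $k_n>2n$, the function $\varphi$ is integrable, and convolution with a multiple of $\varphi$ is the orthogonal projection onto the cusp forms of weight $\kk$. These facts are due to Godement \cite{Go}.

For a unit vector $F\in S_\kk(\Gamma(N))$, let $\mu_F$ be the probability density on $X$ obtained by pushing forward its Petersson density. Evaluating the kernel of $\varphi\otimes\tau$ on the diagonal in two ways gives
\begin{equation}\label{pretrace}
 \sum_{F\in\B_N}\hat\tau(F)\,\mu_F(g)=c\,I_N\sum_{\gamma\in G_N}\tau(\gamma)\,\varphi(g^{-1}\gamma g),
\end{equation}
with a constant $c>0$ depending only on $\kk$. The right side converges absolutely and locally uniformly.

\begin{lemma}\label{tail}
For every $A>0$ and every $F\in\B_N$, we have $\int_{X\setminus X_N}\mu_F\ll_AN^{-A}$.
\end{lemma}
\begin{proof}
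Represent $X$ by points $Z$ of Siegel's fundamental domain, and let $Y={\rm Im}(Z)$. Outside $X_N$, the largest diagonal entry of the reduced matrix $Y$ is $\gg N^{1+2\varepsilon}$. Hence $\tr(TY)\gg N^{1+2\varepsilon}$ for all half-integral $T>0$.

For $\delta\in\Gamma$ write $F|\delta=\sum_{T>0}a(T)e^{2\pi i\tr(TZ)/N}$. The mean of the Petersson density of $F|\delta$ over ${\rm Re}(Z)\bmod N$ is
$$
 \sum_{T>0}\|\rho(Y^{1/2})a(T)\|^2e^{-4\pi\tr(TY)/N}.
$$
This is $\ll\exp(-c'N^{2\varepsilon})$ times the same expression at $Y/2$, for some $c'>0$. Integrate over $Y$ and sum over $\delta\in\Gamma(N)\backslash\Gamma$. The points with imaginary part $Y/2$ that occur lie in $N^{O(1)}$ translates of a fixed Siegel set, so the integral at $Y/2$ is $\ll N^{O(1)}$.
\end{proof}

\section{Rational symplectic matrices}\label{wallsec}

\subsection{The Wall form}

For a rational $\nu\times\nu$ matrix $\Psi$, put $\den(\Psi)=[\Z^\nu+\Psi\Z^\nu:\Z^\nu]$. If $\Psi$ is invertible, put
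$$
 \mathcal N(\Psi)=(\Z^\nu+\Psi\Z^\nu)/\Psi\Z^\nu,\qquad\text{so that}\quad|\mathcal N(\Psi)|=|\det\Psi|\den(\Psi).
$$
Given positive numbers $y=(y_1,\ldots,y_\nu)$, we set
\begin{equation}\label{size}
 \tilde\Psi=\big(\Psi_{ij}/\sqrt{y_iy_j}\big)_{i,j},\qquad R_y(\Psi)=\det(1+\tilde\Psi\,{}^t\tilde\Psi)^{1/2}.
\end{equation}
For $\gamma\in G(\Q)$, let $U_\gamma=(\gamma-1)\Q^{2n}$.

\begin{lemma}\label{wall}
Let $U\ne0$ be a subspace of dimension $\nu$, and let $u$ be a $2n\times\nu$ matrix whose columns $u_i$ form a basis of $U\cap L$. Every $\gamma\in G_N$ with $U_\gamma=U$ can be written uniquely as
\begin{equation}\label{walleq}
 \gamma=1+Nu\,\Psi^{-1}\,{}^tuJ,\qquad\Psi\in\GL_\nu(\Q).
\end{equation}
Moreover, the following hold.
\begin{enumerate}
\item[i)] ${}^t\Psi-\Psi=N\,{}^tuJu$.
\item[ii)] $M(\gamma)\cong\mathcal N(\Psi)$.
\item[iii)] If the basis is reduced for $|\cdot|_g$ and $y_i\asymp N|u_i|_g^2$, then
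$$
 h(\gamma)\,\Delta(g^{-1}\gamma g)\asymp y_1\cdots y_\nu\,\den(\Psi)\,R_y(\Psi).
$$
\end{enumerate}
\end{lemma}
\begin{proof}
The kernel of $\gamma-1$ is the symplectic complement $U^\perp$, which is also the kernel of ${}^tuJ$. Hence $\gamma=1+u\Theta\,{}^tuJ$ with a unique invertible $\Theta$, and we put $\Psi=N\Theta^{-1}$. The equation ${}^t\gamma J\gamma=J$ becomes $\Theta-{}^t\Theta={}^t\Theta({}^tuJu)\Theta$, which is i).

The map ${}^tuJ:L\to\Z^\nu$ is surjective, and $u:\Z^\nu\to L$ is injective with saturated image. Therefore $M(\gamma)\cong(\Z^\nu+\Theta\Z^\nu)/\Z^\nu$. For the same reason, $\gamma\in G_N$ implies that $\Psi^{-1}$ is integral at the primes dividing $N$. We may thus replace $\Theta$ by $\Psi^{-1}$ in this quotient. Multiplying by $\Psi$ gives ii).

Let $x=g^{-1}\gamma g$ and $u'=g^{-1}u$. Then $x-1=Nu'\Psi^{-1}\,{}^tu'J$ and $N\,{}^tu'u'\asymp\diag(y_i)$. So the non-zero singular values of $x-1$ are comparable to $\sigma_1^{-1},\ldots,\sigma_\nu^{-1}$, where the $\sigma_i$ are the singular values of $\tilde\Psi$. The quadratic forms $|z|^2+|xz|^2$ and $|z|^2+|(x-1)z|^2$ are comparable. It follows that
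$$
 \Delta(x)\asymp\prod_i(1+\sigma_i^{-2})^{1/2}=\frac{R_y(\Psi)}{|\det\tilde\Psi|}=\frac{y_1\cdots y_\nu\,R_y(\Psi)}{|\det\Psi|}.
$$
Together with ii), this proves iii).
\end{proof}

Replacing $u$ by $uP$ replaces $\Psi$ by ${}^tP\Psi P$. Thus $\Psi$ is the Gram matrix of a non-degenerate bilinear form on $U$. Up to normalization, it is the form attached to $\gamma$ by Wall \cite{Wa}. We call a matrix \emph{generic} if all its leading principal minors are non-zero.

\begin{lemma}\label{generic}
There is a finite set $\mathcal P$ of integral lower unipotent $\nu\times\nu$ matrices, depending only on $\nu$, with the following property. For each $\Psi$ arising in Lemma \ref{wall}, some ${}^tP\Psi P$ with $P\in\mathcal P$ is generic.
\end{lemma}
\begin{proof}
If $\Psi$ were alternating, then \eqref{walleq} and i) would give $\gamma u=-u$. This is impossible for $\gamma\in G_N$, since $N\ge3$. So neither $\Psi$ nor $\Psi^{-1}$ is alternating.

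Let $\nu\ge2$. The restriction of $\Psi$ to the hyperplane ${}^t\ell z=0$ is non-degenerate precisely when ${}^t\ell\Psi^{-1}\ell\ne0$. Hence the restriction to a general hyperplane is again non-degenerate and not alternating. By induction, there is a complete flag on each member of which $\Psi$ is non-degenerate.

This is an open condition on the flag, and the lower unipotent translates of the standard flag are Zariski dense. So the product of the leading principal minors of ${}^tP\Psi P$ is a non-zero polynomial in the entries of $P$. Its degree is bounded in terms of $\nu$. It is therefore non-zero at an integral point whose size is bounded in terms of $\nu$.
\end{proof}

\subsection{A sum over bilinear forms}

We will use the following elementary bound. Suppose that a lattice in $\R^d$ has covolume $V$ and a basis of lengths at most $b_1,\ldots,b_d$, where all $b_i\ge1$. Then, for every coset $C$ of the lattice and every $s'>d$,
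\begin{equation}\label{latticesum}
 \sum_{z\in C}(1+|z|^2)^{-s'/2}\ll_{d,s'}b_1\cdots b_d/V.
\end{equation}
Indeed, the sum of a unit cube and a fundamental parallelepiped has volume $\ll b_1\cdots b_d$. Each unit cube therefore contains $\ll b_1\cdots b_d/V$ points of $C$.

\begin{proposition}\label{formsum}
Let $E$ be an integral alternating $\nu\times\nu$ matrix, let $s>\nu+1$, and let $y_1,\ldots,y_\nu\ge\theta$, where $0<\theta\le1$. In the following sums, $\Psi$ runs over rational matrices with ${}^t\Psi-\Psi=E$. The bounds are uniform in $E$ and $y$.
\begin{enumerate}
\item[i)] We have
$$
 \sum_\Psi\big(\den(\Psi)R_y(\Psi)\big)^{-s}\ll_s\theta^{-\nu(\nu+1)/2}(y_1\cdots y_\nu)^{(\nu+1)/2}.
$$
\item[ii)] If $y_1\ge\ldots\ge y_\nu$, then
$$
 \sum_{\Psi\text{ \rm generic}}w(\mathcal N(\Psi))\big(\den(\Psi)R_y(\Psi)\big)^{-s}\ll_{s,\theta,\varepsilon}(y_1\cdots y_\nu)^{(\nu+1)/2+\varepsilon}\prod_{i<j}(y_i/y_j)^{1/2}.
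$$
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $\nu$, both sums being $1$ for $\nu=0$. Write
$$
 \Psi=\begin{bmatrix}\Psi'&x\\{}^tx'&t\end{bmatrix}.
$$
The vector $x'$ is determined by $x$ and $E$. We fix $\Psi'$ and sum over $x$ and $t$. Abbreviate
$$
 M'=\Z^{\nu-1}+\Psi'\Z^{\nu-1},\qquad d'=\den(\Psi'),\qquad R'=R_{(y_1,\ldots,y_{\nu-1})}(\Psi').
$$

\emph{The denominator.} Let $M=\Z^\nu+\Psi\Z^\nu$. Let $q$ be the order of $x$ modulo $M'$, and define the integer $r\ge1$ by $M\cap\Q e_\nu=r^{-1}\Z e_\nu$. The projection of $M$ to the first $\nu-1$ coordinates is $M'+\Z x$. Hence
\begin{equation}\label{deneq}
 \den(\Psi)=d'qr .
\end{equation}
Write $qx=z+\Psi'z'$ with $z,z'\in\Z^{\nu-1}$. Then $(qt-{}^tx'z')e_\nu\in M$. So, once $x$ and $r$ are given, $t$ lies in a single coset of $(qr)^{-1}\Z$.

\emph{The archimedean factor.} Let $\tilde\Psi'$, $\tilde x$ and $\tilde t=t/y_\nu$ be the corresponding blocks of $\tilde\Psi$. Put $Q=1+\tilde\Psi'\,{}^t\tilde\Psi'$ and $\xi=Q^{-1/2}\tilde x$. The number $R_y(\Psi)$ is the volume spanned by the rows of the matrix $[1_\nu\ \tilde\Psi]$. The first $\nu-1$ rows have Gram matrix $Q+\tilde x\,{}^t\tilde x$, of determinant $R'^2(1+|\xi|^2)$.

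The squared distance of the last row from their span is a quadratic polynomial in $\tilde t$. It is everywhere $\ge1$, and its leading coefficient is
$$
 1-{}^t\tilde x(Q+\tilde x\,{}^t\tilde x)^{-1}\tilde x=(1+|\xi|^2)^{-1}.
$$
Consequently
$$
 R_y(\Psi)\ge R'\big(1+|\xi|^2+(\tilde t-t_0)^2\big)^{1/2}
$$
for some $t_0$ independent of $t$. Summing over $t$ with $x$ and $r$ fixed, we obtain
\begin{equation}\label{tsum}
 \sum_tR_y(\Psi)^{-s}\ll\theta^{-1}qr\,y_\nu\,R'^{-s}(1+|\xi|^2)^{(1-s)/2}.
\end{equation}
We also note that the linear map $x\mapsto\xi$ has determinant $1/(R'Y')$, where $Y'=\prod_{i<\nu}\sqrt{y_iy_\nu}$.

\emph{Proof of i).} The vector $x$ lies in $q^{-1}M'$, which is a union of $d'$ cosets of $q^{-1}\Z^{\nu-1}$. In the coordinate $\xi$, the standard basis of the latter lattice has lengths $\le\theta^{-1}$. By \eqref{latticesum},
$$
 \sum_{x\in q^{-1}M'}(1+|\xi|^2)^{(1-s)/2}\ll\theta^{1-\nu}q^{\nu-1}d'R'Y'.
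$$
Combining this with \eqref{deneq} and \eqref{tsum}, we see that the sum over $x$ and $t$ is
$$
 \ll\theta^{-\nu}\,y_\nu Y'\,(d'R')^{1-s}\sum_{q,r\ge1}q^{\nu-s}r^{1-s}.
$$
The last series converges because $s>\nu+1$. The induction hypothesis, with $s-1$ in place of $s$, now gives i).

\emph{Proof of ii).} Here $\Psi'$ is again generic, so $\mathcal N'=M'/\Psi'\Z^{\nu-1}$ is finite. Projection to the first $\nu-1$ coordinates maps $\mathcal N(\Psi)$ onto
$$
 (M'+\Z x)/(\Psi'\Z^{\nu-1}+\Z x)\cong\mathcal N'/\langle qx\rangle .
$$
The kernel is the image of $M\cap\Q e_\nu$, and is therefore cyclic. Let $r_p$ be the $p$-rank of $\mathcal N'$. It follows that the $p$-rank of $\mathcal N(\Psi)$ is at most $r_p+1$, and at most $r_p$ unless $qx\in p\mathcal N'$. Thus
$$
 w(\mathcal N(\Psi))\le w(\mathcal N')\,W(qx),\qquad\text{where}\quad W(z)=\prod_{p:\ z\in p\mathcal N'}p^{r_p}.
$$
The subgroup $p\mathcal N'$ has index $p^{r_p}$. By the Chinese remainder theorem, the mean of $W$ over $\mathcal N'$ is at most $2^\omega$, where $\omega$ is the number of primes dividing $|\mathcal N'|$.

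The function $W(qx)$ is constant on each of the $|\mathcal N'|=d'|\det\Psi'|$ cosets of $q^{-1}\Psi'\Z^{\nu-1}$ in $q^{-1}M'$. In the coordinate $\xi$, the basis vector $q^{-1}\Psi'e_i$ has length
$$
 q^{-1}|Q^{-1/2}\tilde\Psi'e_i|\,(y_i/y_\nu)^{1/2}\le(y_i/y_\nu)^{1/2}.
$$
Applying \eqref{latticesum} to each coset gives
$$
 \sum_{x\in q^{-1}M'}W(qx)(1+|\xi|^2)^{(1-s)/2}\ll2^\omega q^{\nu-1}d'R'Y'\prod_{i<\nu}(y_i/y_\nu)^{1/2}.
$$
Finally, $2^\omega\ll|\mathcal N'|^{\varepsilon'}\le(d'R'y_1\cdots y_{\nu-1})^{\varepsilon'}$ for any $\varepsilon'>0$. We sum over $q$ and $r$ as before. The induction hypothesis with exponent $s-1-\varepsilon'$, for sufficiently small $\varepsilon'$, completes the proof.
\end{proof}

\section{Counting subspaces}\label{subspacesec}

For a fixed lattice, the number of primitive sublattices of bounded covolume was determined by Schmidt \cite{Sch}. We need only upper bounds, but they must take the shape of the sublattice into account, and must remain useful in the cusps.

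\begin{lemma}\label{shape}
Let $g\in G(\R)$ and $0<r_1\le\ldots\le r_\nu$. The number of subspaces $U$ for which $U\cap L$ has successive minima $\asymp r_1,\ldots,r_\nu$ is
$$
 \ll\prod_{i=1}^\nu\prod_{j=1}^{2n}\max\Big(1,\frac{r_i}{m_j(g)}\Big)\cdot\prod_{i<i'}\frac{r_i}{r_{i'}}.
$$
In particular, if $\Omega\subset X$ is compact and $\alpha>2n$, then
\begin{equation}\label{kappasum}
 \sum_{\dim U=\nu}\kappa_g(U)\,v_g(U)^{-\alpha}\ll_{\Omega,\alpha}1\qquad\text{for }g\in\Omega.
\end{equation}
\end{lemma}
\begin{proof}
The lattice $L$ has $\ll\prod_j\max(1,r/m_j)$ points of norm $\ll r$. So the double product bounds the number of tuples $(u_1,\ldots,u_\nu)$ in $L$ with $|u_i|_g\ll r_i$. Each $U$ in question is spanned by $\gg\prod_{i<i'}r_{i'}/r_i$ such tuples. To see this, start from a reduced basis, and add to $u_{i'}$ the multiples $c\,u_i$ with $i<i'$ and $|c|\le r_{i'}/r_i$. This proves the first bound.

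For $g\in\Omega$ we have $m_j\asymp1$ and $r_i\gg1$. The bound becomes $(r_1\cdots r_\nu)^{2n}\prod_{i<i'}r_i/r_{i'}$, and summing over dyadic values of the $r_i$ gives \eqref{kappasum}.
\end{proof}

\begin{proposition}\label{subspaces}
Let $1\le\nu<2n$ and $\nu'=\min(\nu,2n-\nu)$. Then
$$
 \int_{X_N}\#\{U:\ \dim U=\nu,\ V\le v_g(U)<2V\}\,dg\ \ll\ \log^{3n}(N+V)\cdot\begin{cases}V^{2n}&\text{if }V\ge1,\\V^{2n+1-\nu'}&\text{if }V<1.\end{cases}
$$
\end{proposition}
\begin{proof}
The lattice $g^{-1}L$ has covolume $1$, and the isometry $J$ maps it onto its dual. Hence $v_g(U^\perp)=v_g(U)$, and we may assume that $\nu=\nu'\le n$.

Split the minima $m_j$ of $L$ and the minima $r_i$ of $U\cap L$ into dyadic intervals. Since $g\in X_N$, there are $\ll\log^{3n}(N+V)$ possibilities. In each of them we can write $m_j\asymp e^{\ell_j}$ and $r_i\asymp e^{x_i}$ with non-decreasing sequences such that
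$$
 \ell_{2n+1-j}=-\ell_j,\qquad x_i\ge\ell_i,\qquad\sum_ix_i=\log V+O(1).
$$
The middle condition can be arranged because $r_i\ge m_i$. By \eqref{measure} and Lemma \ref{shape}, the contribution to the integral is $\ll e^\Phi$, where
$$
 \Phi=\sum_{i,j}\max(0,x_i-\ell_j)-\sum_{i<i'}(x_{i'}-x_i)+\sum_{j=1}^n2(n+1-j)\ell_j .
$$
For $t>0$ put
$$
 a=\#\{i:x_i>t\},\qquad b=\#\{i:x_i<-t\},\qquad e=\#\{j:\ell_j>t\}=\#\{j:\ell_j<-t\}.
$$
The inequalities $x_i\ge\ell_i$ give $b\le e$ and $\nu-a\le2n-e$. Write each difference in $\Phi$ as the length of an interval, and count the intervals containing $t$ or $-t$. This gives $\Phi=\int_0^\infty f\,dt$, with
\begin{align*}
 f&=a(2n-e)+(\nu-b)e-a(\nu-a)-b(\nu-b)-e(2n+1-e)\\
  &=a(2n-\nu+a-b)-b(2n+1-b)+(e-b)(\nu-a+e-2n-1).
\end{align*}
The last term is $\le0$. Let $b_0\le\nu$ be the number of negative $x_i$. Then $a\le\nu-b_0$ and $b\le b_0$, so
$$
 f\le(2n-b_0)a-(2n+1-b_0)b .
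$$
Since $\int_0^\infty(a-b)\,dt=\sum x_i$, we obtain both
$$
 \Phi\le(2n-b_0)\sum_ix_i\qquad\text{and}\qquad\Phi\le(2n+1-b_0)\sum_ix_i .
$$
The first inequality gives the result for $V\ge1$, and the second gives it for $V<1$.
\end{proof}

\section{The trace estimate}

\subsection{The non-identity terms}

\begin{proposition}\label{geometric}
Assume \eqref{weight}. Let $1\le H\le N^{2n}$ and $\eta=H/N^{2n}$. In the following sums, $\gamma$ runs over the elements of $G_N\setminus\{1\}$ with $h(\gamma)\le H$.
\begin{enumerate}
\item[i)] We have
$$
 \int_{X_N}\sum_\gamma h(\gamma)^{-n-1/2}\,|\varphi(g^{-1}\gamma g)|\,dg\ll N^{O(\varepsilon)}\eta^{1/2}.
$$
\item[ii)] If $\Omega\subset X$ is compact, then for $g\in\Omega$
$$
 \sum_\gamma w(\gamma)\,h(\gamma)^{-n-1/2}\,|\varphi(g^{-1}\gamma g)|\ll_\Omega N^{O(\varepsilon)}\eta^{1/2}.
$$
\end{enumerate}
The constants in the exponents $O(\varepsilon)$ depend only on $n$.
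\end{proposition}
\begin{proof}
i) Fix $g\in X_N$ and a subspace $U$ of dimension $\nu\ge1$, and write $v=v_g(U)$. Put
$$
 \alpha_0=\begin{cases}2n+1&\text{if }\nu=2n,\\2n&\text{if }\nu<2n,\ v\ge1,\\2n+1-\min(\nu,2n-\nu)&\text{if }\nu<2n,\ v<1.\end{cases}
$$
In each case
\begin{equation}\label{alpha}
 \alpha_0\ge\nu+1,\qquad\alpha_0+\nu-2n\ge1,\qquad(2n-\nu)(\alpha_0-2n)\le0 .
\end{equation}
Let $\alpha=\alpha_0+\varepsilon$ and $s=(\alpha+\nu+1)/2$. Then $s>\nu+1$ and $n+\frac12<s\le k_n$. So \eqref{decay} gives
\begin{equation}\label{rankin}
 h(\gamma)^{-n-1/2}|\varphi(g^{-1}\gamma g)|\le H^{s-n-1/2}\big(h(\gamma)\Delta(g^{-1}\gamma g)\big)^{-s}.
\end{equation}
Choose a reduced basis of $U\cap L$, and let $y_i=N|u_i|_g^2$. Then $y_i\ge N^{-2\varepsilon}$ and $y_1\cdots y_\nu\asymp N^\nu v^2$. By Lemma \ref{wall} and Proposition \ref{formsum} i), the sum of \eqref{rankin} over the $\gamma$ with $U_\gamma=U$ is
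\begin{align}
 &\ll N^{O(\varepsilon)}H^{(\alpha+\nu-2n)/2}(N^\nu v^2)^{-\alpha/2}\nonumber\\
 &=N^{O(\varepsilon)}\,\eta^{(\alpha+\nu-2n)/2}\,N^{(2n-\nu)(\alpha-2n)/2}\,v^{-\alpha}\ \ll\ N^{O(\varepsilon)}\eta^{1/2}v^{-\alpha},\label{oneU}
\end{align}
where the last step uses \eqref{alpha}.

If $\nu=2n$, there is only one $U$, and $v=1$. If $\nu<2n$, we sum \eqref{oneU} over $U$ and integrate over $X_N$, applying Proposition \ref{subspaces} to each dyadic range $V\le v<2V$. Such a range contributes
$$
 \ll N^{O(\varepsilon)}\eta^{1/2}\,V^{-\varepsilon}\log^{3n}(N+V).
$$
Only $V\gg N^{-2n}$ can occur on $X_N$, so the sum over $V$ is $\ll N^{O(\varepsilon)}\eta^{1/2}$.

ii) This time take $\alpha_0=2n$ for all $\nu<2n$, and $\alpha_0=2n+1$ for $\nu=2n$. Then \eqref{alpha} and \eqref{rankin} still hold. For each $U$, fix a reduced basis $u$ listed in decreasing order of the successive minima. Let $y_1\ge\ldots\ge y_\nu$ be $N$ times the squares of these minima. Then $y_\nu\gg_\Omega1$ and $\prod_{i<j}(y_i/y_j)^{1/2}=\kappa_g(U)$.

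For $P\in\mathcal P$, the basis $uP$ is obtained by adding to each $u_i$ bounded multiples of later basis vectors. It is therefore reduced, with lengths comparable to those of $u$. By Lemma \ref{generic}, every $\gamma$ with $U_\gamma=U$ has a generic matrix $\Psi$ in one of these finitely many bases. Also $w(\gamma)=w(\mathcal N(\Psi))$ by Lemma \ref{wall} ii).

We now repeat the calculation \eqref{oneU}, using Proposition \ref{formsum} ii) with $\varepsilon/4$ in place of $\varepsilon$. The contribution of $U$ is
$$
 \ll_\Omega N^{O(\varepsilon)}\eta^{1/2}\,\kappa_g(U)\,v_g(U)^{-\alpha_0-\varepsilon/2}.
$$
The sum over $U$ is bounded by \eqref{kappasum}.
\end{proof}

\subsection{Proof of Theorem \ref{trace}}

Integrate \eqref{pretrace}, with $\tau=\tau_m$, over $X_N$. On the left side we may extend the integral to $X$ at a cost of $O_A(N^{-A})$. This follows from Lemma \ref{tail} and the trivial bounds $d_N\ll N^{O(1)}$ and $\lambda_F(m)\ll m^{O(1)}$. On the right side, the element $\gamma=1$ contributes $c_N\beta(m)$, where $c_N=cI_N\vol(X_N)$.

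By \eqref{taum} and \eqref{betasum}, the sum $\sum_{m\le H}m^{-1/2}\tau_m(\gamma)$ vanishes if $h(\gamma)>H$, and is $\ll h(\gamma)^{-n-1/2}\log2H$ otherwise. Proposition \ref{geometric} i) therefore gives
\begin{equation}\label{unnormalized}
 \sum_{\substack{m\le H\\(m,N)=1}}\frac1{\sqrt m}\,\Big|\sum_{F\in\B_N}\lambda_F(m)-c_N\beta(m)\Big|\ll I_NN^{O(\varepsilon)}\Big(\frac H{N^{2n}}\Big)^{1/2}.
\end{equation}
The case $H=1$, together with $\vol(X_N)\to1$, shows that
\begin{equation}\label{dimension}
 d_N=c_N\big(1+O(N^{-n+O(\varepsilon)})\big)\sim cI_N .
\end{equation}
In view of \eqref{betasum}, we may replace $c_N$ by $d_N$ in \eqref{unnormalized}. Dividing by $d_N$ and renaming $\varepsilon$ proves the theorem.\hfill\rule{1ex}{1ex}

\vspace{2ex}
We record one further consequence. Integrate \eqref{pretrace}, with $\tau=\tau_1$, over a fixed compact set $\Omega\subset X$. Proposition \ref{geometric} ii) with $H=1$, and \eqref{dimension}, give
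\begin{equation}\label{escape}
 \lim_{N\to\infty}\frac1{d_N}\sum_{F\in\B_N}\int_{X\setminus\Omega}\mu_F=1-\vol(\Omega).
\end{equation}

\section{Low-lying zeros}

\subsection{Preliminaries}

From now on $N$ is an odd prime and $k_1>\ldots>k_n\ge2n+2$. By \cite[Theorem 1.5.2]{Ar}, the representation $\pi_F$ has a parameter $\boxplus_i\,\pi_i[d_i]$, where the $\pi_i$ are self-dual cuspidal representations of general linear groups. Its infinitesimal character consists of $0$ and the numbers $\pm(k_j-j)$. These are distinct integers, and no two of them differ by $1$. Hence all $d_i=1$, and
$$
 \Lambda(s,F)=\prod_i\Lambda(s,\pi_i)
$$
with distinct $\pi_i$ of orthogonal type. This function is entire, apart from simple poles at $s=0,1$ when some $\pi_i$ is trivial. Its root number is $+1$ by \cite[Theorem 1.5.3]{Ar}.

Each $\pi_i$ is regular algebraic up to a twist. It is therefore tempered at every finite place, by Clozel \cite{Cl} and Caraiani \cite{Ca}. In other words, if we write
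$$
 -\frac{L'}{L}(s,F)=\sum_p\sum_{a\ge1}b_F(p^a)\,p^{-as}\log p,
$$
then
\begin{equation}\label{ramanujan}
 |b_F(p^a)|\le2n+1 .
\end{equation}
For $p\ne N$ we have $b_F(p)=\lambda_F(p)$ and $b_F(p^2)=1+\hat\tau'_p(F)$.

\begin{lemma}\label{conductor}
The conductor $q_F$ of $L(s,F)$ divides $N^{2n+1}$. It equals $N^{2n}$ for all but $o(d_N)$ of the forms $F\in\B_N$.
\end{lemma}
\begin{proof}
The irreducible representations $\sigma$ of $G(\F_N)$ fall into Lusztig series, indexed by the semisimple classes $s$ of $\SO_{2n+1}(\F_N)$. Each series has $O(1)$ members, all of dimension $O(N^{n^2})$; see \cite{Lu}. Call $\sigma$ \emph{exceptional} if $1$ is a multiple eigenvalue of $s$. There are $O(N^{n-1})$ characteristic polynomials with this property, and each belongs to $O(1)$ classes. Since $I_N\asymp N^{2n^2+n}$,
\begin{equation}\label{exceptional}
 \sum_{\sigma\text{ exceptional}}(\dim\sigma)^2\ll I_N/N .
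\end{equation}

Let $\pi_{F,N}$ be the component of $\pi_F$ at $N$, and $K(N)$ the kernel of $G(\Z_N)\to G(\F_N)$. We use the following theorem of Lanard \cite{La}, valid for unramified classical groups in odd residue characteristic. If $\sigma$ occurs in the $K(N)$-fixed vectors of $\pi_{F,N}$, then the Langlands parameter of $\pi_{F,N}$ is tame. Moreover, a generator of tame inertia acts with the eigenvalues of $s$, transported by an embedding $\overline\F_N^\times\to\C^\times$.

Tameness gives $q_F\mid N^{2n+1}$. If $\sigma$ is not exceptional, the inertia invariants form a line, and $q_F=N^{2n}$. So every $F$ with $q_F\ne N^{2n}$ lies in the sum of the exceptional isotypic components of $S_\kk(\Gamma(N))$.

The kernel of the projection onto this sum is given by the right side of \eqref{pretrace} for $\tau=\tau_1$, with $I_N$ times the indicator function of $\Gamma(N)$ replaced by the function $\sum_{\sigma\text{ exc.}}\dim\sigma\cdot\overline{\tr\sigma}$ on $\Gamma$. For $g$ in a compact set $\Omega$, it follows from \eqref{exceptional} that
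$$
 \sum_{F:\ q_F\ne N^{2n}}\mu_F(g)\ll\frac{I_N}N\sum_{\gamma\in\Gamma}|\varphi(g^{-1}\gamma g)|\ll_\Omega\frac{I_N}N .
$$
By \eqref{dimension} and \eqref{escape}, the proportion of such $F$ is at most $1-\vol(\Omega)+o(1)$. Now let $\Omega$ exhaust $X$.
\end{proof}

\subsection{The one-level density}

We now prove Theorem \ref{main}. Choose $\delta<1$ such that $\hat\phi$ is supported in $[-\delta,\delta]$, and put $H=N^{2n\delta}$. The archimedean factor of $\Lambda(s,F)$ depends only on $\kk$. So the explicit formula \cite[Sect.~5.5]{IK} reads
$$
 D(F,\phi)=\hat\phi(0)\frac{\log q_F}{\mathcal L}-\frac2{\mathcal L}\sum_p\sum_{a\ge1}\frac{b_F(p^a)\log p}{p^{a/2}}\,\hat\phi\Big(\frac{a\log p}{\mathcal L}\Big)+O\Big(\frac1{\mathcal L}\Big).
$$
By \eqref{ramanujan}, the terms with $a\ge3$ or $p=N$ contribute $O(1/\mathcal L)$. By Mertens' theorem,
$$
 \frac2{\mathcal L}\sum_p\frac{\log p}p\,\hat\phi\Big(\frac{2\log p}{\mathcal L}\Big)=\frac12\phi(0)+O\Big(\frac1{\mathcal L}\Big).
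$$
Therefore
\begin{equation}\label{explicit}
 D(F,\phi)=\hat\phi(0)\frac{\log q_F}{\mathcal L}-\frac12\phi(0)-\frac2{\mathcal L}\big(\hat T_1(F)+\hat T_2(F)\big)+O\Big(\frac1{\mathcal L}\Big),
\end{equation}
where
$$
 T_1=\sum_{p\ne N}\frac{\log p}{\sqrt p}\,\hat\phi\Big(\frac{\log p}{\mathcal L}\Big)\tau_p,\qquad T_2=\sum_{p\ne N}\frac{\log p}p\,\hat\phi\Big(\frac{2\log p}{\mathcal L}\Big)\tau'_p .
$$
By Lemma \ref{conductor}, the average of the first term in \eqref{explicit} tends to $\hat\phi(0)$. It remains to show that the averages of $\hat T_1$ and $\hat T_2$ are $o(\mathcal L)$.

Only primes $p\le H$ occur in $T_1$. Theorem \ref{trace} and \eqref{betasum} give
$$
 \frac1{d_N}\sum_{F\in\B_N}\hat T_1(F)\ll\sum_p\frac{\log p}{p^{n+1/2}}+N^{-n(1-\delta)+\varepsilon}\ll1 .
$$

Only primes with $p^2\le H$ occur in $T_2$. By Lemma \ref{square}, the function $T_2$ is supported on $h\le H$, and it is $O(1)$ where $h=1$. If $h(\gamma)>1$, at most one prime $p$ contributes to $T_2(\gamma)$, and for this prime $p^{-1}\le h(\gamma)^{-1/2}$. Thus, in all cases,
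$$
 T_2(\gamma)\ll\mathcal L\,w(\gamma)\,h(\gamma)^{-n-1/2}.
$$
Let $\Omega\subset X$ be compact. From \eqref{pretrace}, \eqref{dimension} and Proposition \ref{geometric} ii) we get
$$
 \frac1{d_N}\sum_{F\in\B_N}\hat T_2(F)\int_\Omega\mu_F\ \ll_\Omega\ 1+\mathcal L\,N^{-n(1-\delta)+O(\varepsilon)}\ \ll_\Omega\ 1 .
$$
On the other hand, \eqref{ramanujan} gives $\hat T_2(F)\ll\mathcal L$ for every $F$. Using \eqref{escape} for the mass outside $\Omega$, we conclude that
$$
 \limsup_{N\to\infty}\frac1{\mathcal L\,d_N}\Big|\sum_{F\in\B_N}\hat T_2(F)\Big|\ll1-\vol(\Omega),
$$
with an implied constant independent of $\Omega$. The right side can be made arbitrarily small, and Theorem \ref{main} follows.\hfill\rule{1ex}{1ex}

\subsection{Central values}

Finally, we prove Corollary \ref{nonvanishing}. Let $D_0(F,\phi)$ be the part of $D(F,\phi)$ coming from the zeros, and let $P_N$ be the proportion of $F\in\B_N$ for which $\Lambda(s,F)$ has poles. For such an $F$,
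\begin{equation}\label{pole}
 D_0(F,\phi)-D(F,\phi)=2\int_\R\hat\phi(u)N^{nu}\,du .
\end{equation}
Under the Riemann hypothesis, the standard bound for the number of zeros in a unit interval gives $D_0(F,\phi)\ll\mathcal L$.

Given $0<\delta'<1$, apply Theorem \ref{main} to a test function with $\hat\phi\ge0$ and $\hat\phi(\delta')>0$. The right side of \eqref{pole} is then $\gg N^{n\delta'}$, and so $P_N\ll_{\delta'}\mathcal LN^{-n\delta'}$. Now let $\hat\phi$ be any test function supported in $[-\delta,\delta]$ with $\delta<\delta'$. The average contribution of the poles is $\ll P_NN^{n\delta}=o(1)$. This proves the first assertion.

For the second, let $\psi$ be a real, even, smooth function supported in $(-\frac12,\frac12)$ with $\int\psi=1$, and define $\phi$ by $\hat\phi=\psi*\psi$. Then $\phi\ge0$ on $\R$, $\phi(0)=1$ and $\hat\phi(0)=\int\psi^2$. Since the root number is $+1$, a central zero has order at least $2$. Hence
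$$
 \frac2{d_N}\,\#\{F\in\B_N:\ L(\tfrac12,F)=0\}\le\frac1{d_N}\sum_{F\in\B_N}D_0(F,\phi)=\int\psi^2-\frac12+o(1).
$$
We can make $\int\psi^2$ arbitrarily close to $1$, which gives the proportion $\frac34$.\hfill\rule{1ex}{1ex}

\addcontentsline{toc}{section}{Bibliography}
\begin{thebibliography}{99}

\bibitem{Ar} J.~Arthur, \emph{The endoscopic classification of representations: orthogonal and symplectic groups}, AMS Colloquium Publications 61, 2013.

\bibitem{Bl} V.~Blomer, Density theorems for $\GL(n)$, \emph{Invent. Math.} 232 (2023).

\bibitem{Bo} S.~B\"ocherer, Ein Rationalit\"atssatz f\"ur formale Heckereihen zur Siegelschen Modulgruppe, \emph{Abh. Math. Sem. Univ. Hamburg} 56 (1986).

\bibitem{Ca} A.~Caraiani, Local-global compatibility and the action of monodromy on nearby cycles, \emph{Duke Math. J.} 161 (2012).

\bibitem{Cas} J.~W.~S.~Cassels, \emph{An introduction to the geometry of numbers}, Springer, 1959.

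\bibitem{Cl} L.~Clozel, Purity reigns supreme, \emph{Int. Math. Res. Not.} (2013).

\bibitem{Ga} P.~Garrett, Pullbacks of Eisenstein series; applications, in \emph{Automorphic forms of several variables}, Progr. Math. 46, Birkh\"auser, 1984.

\bibitem{Go} R.~Godement, expos\'es in \emph{Fonctions automorphes}, S\'eminaire Henri Cartan 10 (1957/58).

\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, AMS Colloquium Publications 53, 2004.

\bibitem{ILS} H.~Iwaniec, W.~Luo and P.~Sarnak, Low lying zeros of families of $L$-functions, \emph{Publ. Math. IH\'ES} 91 (2000).

\bibitem{Ja} S.~Jana, Applications of analytic newvectors for $\GL(n)$, \emph{Math. Ann.} 380 (2021).

\bibitem{Ka} S.~Kato, Spherical functions and a $q$-analogue of Kostant's weight multiplicity formula, \emph{Invent. Math.} 66 (1982).

\bibitem{KS} N.~Katz and P.~Sarnak, Zeroes of zeta functions and symmetry, \emph{Bull. Amer. Math. Soc.} 36 (1999).

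\bibitem{KWY} H.~Kim, S.~Wakatsuki and T.~Yamauchi, Equidistribution theorems for holomorphic Siegel cusp forms of general degree: the level aspect, \emph{Algebra Number Theory} 18 (2024).

\bibitem{KST} E.~Kowalski, A.~Saha and J.~Tsimerman, Local spectral equidistribution for Siegel modular forms and applications, \emph{Compos. Math.} 148 (2012).

\bibitem{La} T.~Lanard, Sur les $\ell$-blocs de niveau z\'ero des groupes $p$-adiques, \emph{Compos. Math.} 154 (2018).

\bibitem{Lu} G.~Lusztig, Irreducible representations of finite classical groups, \emph{Invent. Math.} 43 (1977).

\bibitem{PSR} I.~Piatetski-Shapiro and S.~Rallis, $L$-functions for the classical groups, in Lecture Notes in Math. 1254, Springer, 1987.

\bibitem{PSS} A.~Pitale, A.~Saha and R.~Schmidt, Integral representation and critical $L$-values for holomorphic forms on ${\rm GSp}_{2n}\times\GL_1$, arXiv preprint, 2017.

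\bibitem{Sch} W.~M.~Schmidt, Asymptotic formulae for point lattices of bounded determinant and subspaces of bounded height, \emph{Duke Math. J.} 35 (1968).

\bibitem{ST} S.~W.~Shin and N.~Templier, Sato--Tate theorem for families and low-lying zeros of automorphic $L$-functions, \emph{Invent. Math.} 203 (2016).

\bibitem{Wa} G.~E.~Wall, On the conjugacy classes in the unitary, symplectic and orthogonal groups, \emph{J. Austral. Math. Soc.} 3 (1963).

\end{thebibliography}
\end{document}
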